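\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\def\longbox#1{\parbox{0.85\textwidth}{#1}}

\title{Optimal bounds for induced paths\\ in graphs excluding a subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $k$-connected graph on $n$ vertices with no
subdivision of $K_{k,t}$ has an induced path on $\Omega(\log n)$
vertices. This extends a theorem of Esperet, Lemoine and Maffray on
3-connected planar graphs. We then show that a graph drawn on a fixed
surface, with a path on $n$ vertices, has an induced path on
$(2-o(1))\log n/\log\log n$ vertices. The constant 2 is optimal, already
in the plane. Finally, for every proper class closed under topological
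minors, we determine up to a constant factor the size of the induced path
forced by a path on $n$ vertices. It is $n^{1/k}$, $(\log n)^{1/k}$ or
$(\log n/\log\log n)^{1/k}$ for some integer $k\ge1$. We compute it for
graphs of bounded treewidth and for graphs with no $K_t$ minor or no
subdivision of $K_t$.
\end{abstract}

\section{Introduction}

Galvin, Rival and Sands \cite{GRS} proved that a long path forces a long
induced path in any graph without a large complete bipartite subgraph.
How long this induced path must be depends on the graphs considered. For
a class $\C$ containing all paths, let $f_\C(n)$ be the largest integer
$\ell$ such that every graph of $\C$ with a path on $n$ vertices has an
induced path on $\ell$ vertices.

Esperet, Lemoine and Maffray \cite{ELM} proved that every $n$-vertex
3-connected planar graph has an induced path of size $\Omega(\log n)$.
They deduced that $f_\C(n)=\Omega(\sqrt{\log n})$ for graphs on a fixed
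surface, and gave the upper bound $O(\log n/\log\log n)$ for planar
graphs. Duron and Jacob \cite{DJ} reached this order of magnitude, with
the lower bound $(\frac12-o(1))\log n/\log\log n$ on every fixed surface.
Outside planar graphs, B\"ohme, Mohar, \v{S}krekovski and Stiebitz
\cite{BMSS} showed that every sufficiently large $k$-connected graph
contains a long induced path or a subdivision of $K_{k,t}$.

For treewidth at most $k$, Hilaire and Raymond \cite{HR} proved that
$f_\C(n)=\Omega((\log n)^{1/(k+1)})$, while the examples of \cite{ELM}
give $O((\log n)^{2/k})$ for even $k$. They also obtained a
polylogarithmic lower bound for every proper class closed under
topological minors. Duron, Esperet and Raymond \cite{DER2} made it
explicit, with the bound $(\log n)^{\Omega(1/(t\log^2t))}$ for graphs
with no subdivision of $K_t$. For graphs with no $K_t$ minor, the
exponent $1/(t-1)$ can be derived from the weak colouring numbers of
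\cite{HOQRS}, by the argument recalled in \cite[Section 2.2]{HIM}. It is
also known that $f_\C$ is polynomial for minor-closed classes excluding
an outerplanar graph \cite{DER1}, and that $f_\C(n)=\Theta(n^{1/k})$ for
pathwidth at most $k$ \cite{HR,HIM}.

We will first prove that the logarithmic bound of \cite{ELM} does not
depend on planarity. It holds for all $k$-connected graphs with no
subdivision of $K_{k,t}$ (Theorem~\ref{kconn}), which gives the optimal
dependence on the number of vertices in the theorem of \cite{BMSS}. We
will then improve the bound of \cite{DJ} by a factor of four, and show
that nothing more can be gained: on every fixed surface,
$f_\C(n)=(2+o(1))\log n/\log\log n$ (Corollary~\ref{surf}).

Our most general result (Theorem~\ref{main}) determines the order of
$f_\C$ for \emph{every} proper class closed under topological minors, and
so for every proper minor-closed class. It gives the following values,
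where $k\ge1$ and $t\ge5$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Class & $f_\C(n)$\\ \hline
treewidth at most $2k$; no $K_{2k+2}$ minor & $\Theta((\log n)^{1/k})$\\
treewidth at most $2k+1$; no $K_{2k+3}$ minor &
 $\Theta((\log n/\log\log n)^{1/k})$\\
no subdivision of $K_t$ & $\Theta((\log n)^{1/\lfloor t/2\rfloor})$
\end{tabular}
\end{center}
The same two polylogarithmic scales were found in \cite{DJ} for ordered
graphs whose edges split into a bounded number of non-crossing sets. Our
proofs are elementary and use no structure theorem.

We now fix some terminology. The \emph{size} of a path is its number of
vertices, and $|G|$ is the number of vertices of $G$. For an integer
$L\ge2$, a graph is \emph{$L$-short} if its induced paths all have size
at most $L$. A \emph{traced graph} is a graph with a distinguished
Hamiltonian path, called its \emph{spine}. The other edges are its
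\emph{chords}. The vertices are ordered along the spine, and an
\emph{interval} is a set of consecutive vertices; we write $[x,y]$ and
$(x,y)$ for closed and open intervals. Every nonempty interval induces a
traced graph. A vertex \emph{sees} an interval if it has a neighbor in
it, and \emph{misses} it otherwise. An \emph{$N$-comb} consists of two
vertices $x<y$ and $N$ disjoint intervals in $(x,y)$, each seen by both
$x$ and $y$. All logarithms are binary.

\section{Induced paths in $k$-connected graphs}

Let $X$ be a set of $k$ vertices and let $v\notin X$. An \emph{$X$-fan}
with \emph{center} $v$ is a union of $k$ paths, called \emph{legs}, that
join $v$ to the $k$ vertices of $X$ and pairwise share only $v$. Its
\emph{size} is its number of vertices outside $X$. The next proof is in
the spirit of the sunflower lemma \cite{ER}, but it takes into account
the position of each vertex on its leg.

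\begin{lemma}\label{fans}
Let $k,t\ge1$ and $R=4k^2t$, and let $G$ contain no subdivision of
$K_{k,t}$. For every set $X$ of $k$ vertices and every integer $m\ge0$,
at most $R^m$ vertices are centers of $X$-fans of size at most $m$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all sets $X$ at once. For $m=0$ there is no
such fan. Let $m\ge1$, let $Y$ be the set of centers, and choose for each
$v\in Y$ an $X$-fan $F_v$ with center $v$ and size at most $m$. The
\emph{depth} $d_v(z)$ of a vertex $z$ of $F_v\setminus X$ is $m$ if
$z=v$, and otherwise it is the distance from $z$ to $X$ along its leg
(which is less than $m$). Each fan has at most $k$ vertices of each
depth. We claim that:
\begin{equation}\label{depth}
\longbox{For every vertex $z$ and every $1\le d\le m$, at most $kR^{m-d}$
vertices $v\in Y$ satisfy $d_v(z)=d$.}
\end{equation}
If $d=m$, then $v=z$. If $d<m$, let $x\in X$ be the end of the leg of
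$F_v$ containing $z$. Cutting this leg at $z$ gives an
$((X\setminus\{x\})\cup\{z\})$-fan with center $v$ and size at most
$m-d$. There are $k$ choices for $x$, so (\ref{depth}) follows by
induction.

For $v,v'\in Y$, write $v\to v'$ if $F_v$ and $F_{v'}$ share a vertex
$z\notin X$ with $d_v(z)\le d_{v'}(z)$. Note that $v\to v$. Since $F_v$
has at most $kd$ vertices of depth at most $d$, it follows from
(\ref{depth}) that the number of $v'$ with $v\to v'$ is at most
\[
\sum_{d=1}^m kd\cdot kR^{m-d}\le \frac{k^2R^{m+1}}{(R-1)^2}\le 2k^2R^{m-1}.
\]
Join two distinct vertices of $Y$ when their fans meet outside $X$. The
resulting graph has average degree at most $4k^2R^{m-1}-2<R^m/t-1$. By
Tur\'an's theorem, it has a stable set of size at least $t|Y|/R^m$. The
fans of a stable set of size $t$ would form a subdivision of $K_{k,t}$,
so $|Y|<R^m$.
\end{proof}

\begin{theorem}\label{kconn}
If $G$ is a $k$-connected graph on $n$ vertices with no subdivision of
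$K_{k,t}$, then $G$ has an induced path of size at least
$\frac{\log(n-k)}{k\log(4k^2t)}$.
\end{theorem}

\begin{proof}
Let $L$ be the maximum size of an induced path, and fix a set $X$ of $k$
vertices. By Menger's theorem, every vertex outside $X$ is the center of
an $X$-fan. In such a fan of minimum size, each leg is an induced path,
so the fan has size at most $kL$. Lemma~\ref{fans} gives
$n-k\le(4k^2t)^{kL}$.
\end{proof}

By Euler's formula, $K_{3,2g+3}$ does not embed in a surface of Euler
genus $g$. We obtain:

\begin{corollary}\label{3conn}
Every $3$-connected graph on $n$ vertices that embeds in a surface of
Euler genus $g$ has an induced path of size at least
$\frac{\log(n-3)}{3\log(72g+108)}$.
\end{corollary}

For $t>k\ge2$, the order $\log n$ in Theorem~\ref{kconn} is optimal.
Indeed, there are arbitrarily large 2-connected outerplanar graphs whose
induced paths have size $O(\log n)$ \cite{AV}. Adding $k-2$ universal
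vertices makes them $k$-connected and preserves this bound. It creates no
subdivision of $K_{k,k+1}$, since deleting $k-2$ vertices from such a
subdivision leaves a subdivision of $K_{2,3}$. The graph $K_{k-1,n}$
shows that the connectivity cannot be lowered.

\section{Induced paths in planar graphs and on surfaces}

We work in the more general setting of graphs with no $K_{3,t}$ minor.
Duron and Jacob \cite{DJ} grow two induced paths towards an interval, one
from each side, and keep the longer one. We start from the same idea and
gain two factors of 2. The first comes from letting a path change sides,
and the second from joining two paths at a common vertex.

\begin{lemma}\label{nocomb}
An $L$-short traced graph with no $K_{3,t}$ minor has no $tL$-comb.
\end{lemma}

\begin{proof}
Suppose that it has one. Enlarge the intervals so that their union is an
interval $I\subseteq(x,y)$, and contract each of them. This turns $I$
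into a connected graph $H$ on $tL$ vertices, all adjacent to $x$ and $y$.
Hence $H$ has no $K_{1,t}$ minor, and every layer of a breadth-first
search of $H$, after the root, has at most $t-1$ vertices. Shortest paths
within $I$ are induced, so $H$ has diameter at most $L-1$. Thus
$|H|\le1+(t-1)(L-1)<tL$, a contradiction.
\end{proof}

A \emph{frame} for a nonempty interval $I$ is a triple $(x,I,y)$, where
$x$ and $y$ are vertices with $x<\min I$ and $\max I<y$. Its \emph{type}
is the pair $(a,b)$, where $a$ is the maximum size of an induced path in
$[x,\max I]$ starting at $x$, and $b$ is the maximum size of an induced
path in $[\min I,y]$ starting at $y$.

\begin{lemma}\label{split}
Let $(x,I,y)$ be a frame of type $(a,b)$ in a traced graph with no
$N$-comb. Then $I$ can be partitioned, from left to right, as
$J_0,\{z_1\},J_1,\dots,\{z_c\},J_c$, where $c<N$ and the $J_i$ are
possibly empty intervals, so that each nonempty $J_i$ satisfies the
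following.
\begin{itemize}
\item[(i)] $J_i$ has a frame of type $(a',b')$ with $a'\le a$, $b'\le b$
and $a'+b'<a+b$.
\item[(ii)] If $0<i<c$, there are a vertex $w_i\in\{x,y\}$ and a frame
$(x_i,J_i,y_i)$ such that
$[x_i,y_i]\subseteq J_{i-1}\cup\{z_i\}\cup J_i\cup\{z_{i+1}\}$, and the
neighbors of $w_i$ in $[x_i,y_i]$ are exactly $x_i$ and $y_i$.
\item[(iii)] If $0<i<c$, the frame in (i) can be chosen with
$\max(a',b')<\max(a,b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Scan $I$ from left to right, and repeatedly cut off the shortest interval
$J_i\cup\{z_{i+1}\}$ that is seen by both $x$ and $y$. Let $J_c$ be what
remains. Then $c<N$, and each $J_i$ is missed by $x$ or by $y$.

Suppose that $x$ misses $J_i$, and let $x'$ be the last neighbor of $x$
before $J_i$. We have $x'>x$, because $x$ is adjacent to its successor on
the spine. Any induced path in $[x',\max J_i]$ starting at $x'$ can be
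extended by $x$. So the frame $(x',J_i,y)$ satisfies (i). The case where
$y$ misses $J_i$ is symmetric.

Now let $0<i<c$, and let $w_i\in\{x,y\}$ miss $J_i$. Then $w_i$ is
adjacent to $y_i=z_{i+1}$, and its last neighbor $x_i$ before $J_i$ lies
in $J_{i-1}\cup\{z_i\}$. This proves (ii).

For (iii), assume that $w_i=x$, the other case being symmetric. The two
paths defining the type of $(x_i,J_i,y_i)$ lie in $I$, and each can be
extended by $x$. So both coordinates of this type are less than $a$. We
take the frame $(x_i,J_i,y_i)$ if $a\le b$, and the frame $(x_i,J_i,y)$
if $a>b$.
\end{proof}

\begin{lemma}\label{onearm}
In a traced graph with no $N$-comb, every frame $(x,I,y)$ of type $(a,b)$
satisfies $|I|+1\le3^{a+b}N^{\max(a,b)}$.
\end{lemma}

\begin{proof}
We use induction on $a+b$. Let $m=\max(a,b)$. In the partition of
Lemma~\ref{split}, we have $|I|+1=\sum_{i=0}^c(|J_i|+1)$. The terms with
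$i\in\{0,c\}$ are at most $3^{a+b-1}N^m$ each. There are fewer than $N$
other terms, and each is at most $3^{a+b-1}N^{m-1}$ by (iii). These
bounds also hold for empty intervals, and the result follows.
\end{proof}

\begin{lemma}\label{twoarms}
An $L$-short traced graph with no $N$-comb and no $K_h$ minor has at most
$1+(4h)^{2L}N(9N)^{L/2}$ vertices.
\end{lemma}

\begin{proof}
Let $S=(9N)^{L/2}$. Consider a frame $(x,I,y)$ of type $(a,b)$, and the
partition of Lemma~\ref{split}. Call an index $i$ \emph{large} if $0<i<c$
and $|J_i|+1>S$. We claim that:
\begin{equation}\label{large}
\mbox{At most $4h-4$ indices are large.}
\end{equation}
If $i$ is large, then by Lemma~\ref{onearm} one coordinate of the type of
$(x_i,J_i,y_i)$ exceeds $L/2$. Hence $[x_i,y_i]$ contains an induced path
$Q_i$ of size more than $L/2$, whose first vertex is the only one
adjacent to $w_i$. If (\ref{large}) fails, then $h$ large indices have
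the same parity and the same vertex $w_i=w$. By
Lemma~\ref{split}~(ii), their intervals $[x_i,y_i]$ are pairwise
disjoint. As there is no $K_h$ minor, two of these intervals, say with
indices $i$ and $j$, have no edge between them. Then $Q_i$, $w$ and $Q_j$
form an induced path of size more than $L$. This contradiction proves
(\ref{large}).

We deduce by induction on $a+b$ that $|I|+1\le(4h)^{a+b}NS$. Indeed, we
can apply Lemma~\ref{split}~(i) and the induction hypothesis to $J_0$, to
$J_c$ and to the $J_i$ with $i$ large, and bound each other term
$|J_i|+1$ by $S$. This gives
\[
|I|+1\le(4h-2)(4h)^{a+b-1}NS+NS\le(4h)^{a+b}NS.
\]
To conclude, let $x$ and $y$ be the ends of the spine, let $I=(x,y)$, and
note that $a+b\le2L$.
\end{proof}

\begin{theorem}\label{k3t}
Let $t\ge3$ be fixed. If an $L$-short graph with no $K_{3,t}$ minor has a
path of size $n$, then $\log n\le\frac L2\log L+O(L)$.
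\end{theorem}

\begin{proof}
The vertices of the path induce a traced graph. By Lemma~\ref{nocomb}, we
can apply Lemma~\ref{twoarms} to it with $N=tL$ and $h=t+3$.
\end{proof}

This is optimal up to the term $O(L)$. To show it, we use the planar
construction of \cite{ELM}, with paths whose size varies from level to
level. Let $m=\lfloor(L-1)/2\rfloor$, and let $H_0$ be an edge $uv$. For
$1\le i\le m$, take a path $p_1\cdots p_{k_i}$ with $k_i=L-2i+2$, and two
adjacent vertices $u,v$ joined to all the $p_j$. The graph $H_i$ is
obtained by gluing a copy of $H_{i-1}$ on each edge $p_jp_{j+1}$, along
the edge $uv$ of the copy. It is planar and has a Hamiltonian path from
$u$ to $v$. Since $|H_i|-1\ge(k_i-1)(|H_{i-1}|-1)$, we have
$|H_m|\ge2^mm!$, and so $\log|H_m|\ge\frac L2\log L-O(L)$.

An induced path of $H_i$ that starts at one of $u,v$ and avoids the other
contains at most one $p_j$. By induction, it has size at most $i+1$. We
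now check by induction that $H_i$ is $L$-short. An induced path
containing both $u$ and $v$ has size 2, and one containing exactly one of
them has size at most $2i+1\le L$. Let $Q$ be an induced path that avoids
$u$ and $v$, and is not contained in a copy of $H_{i-1}$. Since
$p_jp_{j+1}$ is an edge, $Q$ cannot enter a copy and leave it again. So
the vertices of $Q$ other than the $p_j$ form at most two end segments,
each of size at most $i-1$. Thus $Q$ has size at most $k_i+2(i-1)=L$.

Solving for $L$ in Theorem~\ref{k3t} and in this example, we obtain:

\begin{corollary}\label{surf}
Let $\C$ be the class of planar graphs, of graphs embeddable in a fixed
surface, or of graphs with no $K_{3,t}$ minor for a fixed $t\ge3$. Then
\[
f_\C(n)=(2+o(1))\,\frac{\log n}{\log\log n}.
\]
\end{corollary}

\section{Induced paths in classes closed under topological minors}

We will construct a sequence of families of traced graphs with two
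properties. The graphs of each family have short induced paths. Moreover,
a traced graph whose induced paths are much shorter than in one family
contains a subdivision of any given member of the next. The order of
$f_\C$ is then determined by the last family contained in $\C$.

We use three operations on traced graphs.
\begin{itemize}
\item The \emph{concatenation} $A\cdot B$ is the disjoint union of $A$
and $B$, with a spine edge from the last vertex of $A$ to the first
vertex of $B$.
\item $W(B)$ is obtained from $B$ by adding a new first vertex $w$, a new
last vertex $w'$, and the chord $ww'$.
\item For $|A|\ge2$, the graph $D(A,B)$ is obtained as follows. Between
any two consecutive vertices of $A$, replace the spine edge by a stretch
of spine that visits, in this order,
\[
p,\quad q,\quad \mbox{a copy of }W(B),\quad p',\quad q',
\]
all these vertices being new. Keep the chords of $A$. Then add a new
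first vertex $u$ adjacent to all the vertices $p,p'$, and a new last
vertex $v$ adjacent to all the vertices $q,q'$.
\end{itemize}
Set $D_0(A)=K_1$ and $D_{j+1}(A)=D(A,D_j(A))$. For $r\ge2$, let $V_{1,r}$
be the path of size $r$, and let $V_{k+1,r}$ be the concatenation of $r$
copies of $W(V_{k,r})$. For $r\ge3$, let
\[
U_{1,r}=V_{1,r},\qquad U_{2,r}=V_{r,2},\qquad U_{s+2,r}=D_r(U_{s,r}).
\]
In each of these graphs the chords form a forest of stars. The graphs
$V_{k,r}$ are close to the examples of \cite{HR,HIM}, and $D$ is a
variant of the construction of \cite{ELM} in which most vertices have
degree at most 3. The relevant growth rates are
\[
\psi_0(x)=1,\qquad\psi_1(x)=\log x,\qquad\psi_{s+2}(x)=x\,\psi_s(x).
\]

\subsection{Induced paths in the two constructions}

Subdividing the spine may create new induced paths, so we bound a larger
set of paths. A path $Q$ in a traced graph $H$ is \emph{lean} if every
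chord of $H$ with both ends in $Q$ is an edge of $Q$. Induced paths are
lean. Let $\lambda(H)$ be the maximum size of a lean path of $H$, and let
$\alpha(H)$ be the maximum size of one that starts at the first or last
vertex of $H$.

\begin{lemma}\label{lean}
\begin{itemize}
\item[(i)] $|V_{k,r}|\ge r^k$ and $\lambda(V_{k,r})\le4kr$.
\item[(ii)] For fixed $s\ge1$, we have $\log|U_{s,r}|=\Omega(\psi_s(r))$
and $\lambda(U_{s,r})=O(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be $D(A,B)$ or a concatenation of copies of $W(B)$. The
\emph{core} of $H$ is obtained by deleting these copies of $B$, while
keeping the vertices $w,w'$ around each. We claim that:
\begin{equation}\label{core}
\longbox{A lean path of $H$ either lies in a copy of $B$, or consists of
a path of the core extended by at most $\alpha(B)$ vertices at each end.}
\end{equation}
A path can enter or leave a copy of $B$ only through the spine edges to
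$w$ and $w'$. A lean path cannot enter and then leave, since it would
contain $w$ and $w'$ but not the chord $ww'$. This proves (\ref{core}).

The core of $V_{k+1,r}$ has $2r$ vertices. Hence
$\alpha(V_{k+1,r})\le\alpha(V_{k,r})+2r$ and
$\lambda(V_{k+1,r})\le\max\{\lambda(V_{k,r}),\,2\alpha(V_{k,r})+2r\}$. It
follows that $\alpha(V_{k,r})\le2kr$ and $\lambda(V_{k,r})\le4kr$. The
bound on $|V_{k,r}|$ is immediate. This proves (i), and also (ii) for
$s\le2$.

Now suppose that the chords of $A$ form a forest of stars, and let $Q$ be
a lean path of $D(A,B)$ contained in the core. If $Q$ contains $u$, then
it has at most two vertices of the form $p$ or $p'$. Delete $u$, $v$ and
all the vertices $p,p'$ from the core. Each remaining component is a path
$qww'$, or a star formed by chords of $A$ (possibly a single vertex) with
at most one pendant vertex $q'$ at each of its vertices. Paths in these
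components have size at most 5, so $Q$ has size at most $4+5\cdot5=29$.
The same holds if $Q$ contains $v$. If $Q$ avoids $u$ and $v$, it lies in
a subdivision of $A$ in which each spine edge has received six vertices.
The vertices of $A$ on $Q$, if any, form a lean path of $A$, so $Q$ has
size at most $7\lambda(A)+6$. By (\ref{core}),
\[
\alpha(D(A,B))\le\alpha(B)+29,\qquad
\lambda(D(A,B))\le\max\{\lambda(B),\,2\alpha(B)+7\lambda(A)+29\}.
\]
Therefore $\alpha(D_j(A))\le29j+1$ and
$\lambda(D_r(A))\le58r+7\lambda(A)$. Finally,
$|D_r(A)|\ge(|A|-1)^r\ge|A|^{r/2}$ when $|A|\ge3$. Now (ii) follows by
induction on $s$.
\end{proof}

\subsection{Finding subdivisions}

A \emph{copy} of a traced graph $H$ in a traced graph $G$ is an
increasing map from $V(H)$ to $V(G)$ that sends each chord of $H$ to an
edge of $G$. Together with subpaths of the spine of $G$, it gives a
subdivision of $H$.

As in \cite{DER2}, we look for copies whose vertices are far apart.
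Suppose that some disjoint nonempty intervals of $G$, called
\emph{blocks}, are given. A copy is \emph{spaced} if there is a block
strictly between any two consecutive vertices of it. Fix $L\ge2$, and let
$\rho(H)$ be the least $M\ge1$ such that every $L$-short traced graph,
with any choice of $M$ blocks, has a spaced copy of $H$. In an $L$-short
traced graph, every interval containing $\rho(H)$ blocks then contains a
spaced copy of $H$.

The next lemma is the procedure of Duron and Jacob \cite[Section 3]{DJ},
with blocks counted instead of vertices. This change allows us to apply
it recursively in an arbitrary graph.

\begin{lemma}\label{comb}
Let $m,N\ge1$. An $L$-short traced graph with $mN^{2L}+2$ blocks has an
$N$-comb in which every interval contains $m$ blocks.
\end{lemma}

\begin{proof}
We maintain two induced paths $x_1<\dots<x_i$ and $y_1>\dots>y_j$, and an
interval $I\subseteq(x_i,y_j)$ containing $mN^{2L+2-i-j}$ blocks, such
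that:
\begin{quote}
$\bullet$ $x_1,\dots,x_{i-1}$ miss $(x_i,\max I]$;\\
$\bullet$ $y_1,\dots,y_{j-1}$ miss $[\min I,y_j)$.
\end{quote}
Initially $x_1$ and $y_1$ are the ends of the spine, and $I=(x_1,y_1)$.
Since $i+j\le2L$, we can split $I$ into $N$ intervals, each containing
$mN^{2L+1-i-j}\ge m$ blocks. If $x_i$ and $y_j$ see all of them, we are
done. Otherwise, by symmetry, $x_i$ misses one of them, say $J$. Let
$x_{i+1}$ be the last neighbor of $x_i$ before $J$. It lies in
$(x_i,\max I]$, so the path $x_1\cdots x_{i+1}$ is induced. All the
conditions hold with $i+1$ and $J$ in place of $i$ and $I$. As $i+j$
increases at each step, the process ends with the desired comb.
\end{proof}

\begin{lemma}\label{ops}
We have $\rho(K_1)=1$, and
\begin{itemize}
\item[(i)] $\rho(A\cdot B)\le\rho(A)+\rho(B)+1$;
\item[(ii)] $\rho(W(B))\le4L\rho(B)$;
\item[(iii)] $\rho(D(A,B))\le4L\rho(B)\,(11\rho(A)+2)^{2L}+2$.
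\end{itemize}
\end{lemma}

\begin{proof}
For (i), find $A$ in the smallest interval containing the first $\rho(A)$
blocks, skip one block, and find $B$ in the same way with the remaining
blocks.

For (ii), suppose that there are $L(\rho(B)+3)\le4L\rho(B)$ blocks. A
shortest increasing path between the ends of the spine is induced, so it
has at most $L$ vertices and meets at most $L$ blocks. Hence it has an
edge $ww'$ such that $(w,w')$ contains $\rho(B)+2$ blocks. Skip the first
and the last of these, and find $B$ between them.

For (iii), let $N=11\rho(A)+2$. By Lemma~\ref{comb} and (ii), there are
vertices $u<v$ and disjoint intervals $J_1<\dots<J_N$ between them, each
seen by $u$ and $v$ and containing $\rho(W(B))$ blocks. Divide
$J_2,\dots,J_{N-1}$ into $\rho(A)$ groups of 11 consecutive intervals.
Using as blocks the smallest intervals containing these groups, we find a
copy of $A$ in $[\min J_2,\max J_{N-1}]$ with a whole group between any
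two consecutive vertices. For each two consecutive vertices, let
$I_1<\dots<I_{11}$ be such a group. Choose neighbors $p\in I_2$ and
$p'\in I_8$ of $u$, neighbors $q\in I_4$ and $q'\in I_{10}$ of $v$, and a
copy of $W(B)$ in $I_6$ that is spaced for the original blocks. This
gives a copy of $D(A,B)$. It is spaced, because $J_1$, $J_N$ and the
intervals $I_1,I_3,\dots,I_{11}$ each contain a block.
\end{proof}

\begin{lemma}\label{rho}
For fixed $k,s\ge0$ and fixed $r$, we have $\rho(V_{k+1,r})=O(L^k)$ and
$\log\rho(U_{s+1,r})=O(\psi_s(L))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ops}~(i) and (ii), $\rho(V_{1,r})\le2r$ and
$\rho(V_{k+1,r})\le5rL\rho(V_{k,r})$. This gives the first bound, and the
second one for $s\le1$. Applying Lemma~\ref{ops}~(iii) $r$ times gives
$\log\rho(D_r(A))=O(rL\log(2\rho(A)))$. The second bound follows by
induction on $s$.
\end{proof}

\subsection{Cliques in the graphs $U_{s,r}$}

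\begin{lemma}\label{tw}
The graph $U_{s,r}$ has treewidth at most $s$ and has a $K_{s+1}$ minor.
\end{lemma}

\begin{proof}
The graph $U_{1,r}$ is a path. The graph $U_{2,r}$ has a cycle, and it is
outerplanar since its chords do not cross. Assume that the lemma holds
for $A=U_{s,r}$.

We show by induction on $j$ that $W(D_j(A))$ has treewidth at most $s+2$.
For $j=0$ it is a triangle. The graph $W(D_{j+1}(A))$ is obtained by
gluing copies of $W(D_j(A))$ on edges of a graph $H$, where
$H\setminus\{u,v\}$ is the disjoint union of an edge and a subdivision of
$A$. Thus $H$ has treewidth at most $s+2$, and gluing along edges
preserves this bound. In particular, $U_{s+2,r}=D_r(A)$ has treewidth at
most $s+2$.

The graph $D_r(A)$ contains $W(D(A,B))$ for $B=D_{r-2}(A)$. In the latter
graph, contract into each vertex of $A$ a pair $p,q$ or $p',q'$ that is
next to it on the spine. The two outermost vertices give a path from $u$
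to $v$ that avoids everything else. So $A$ with two added universal
vertices is a minor of $U_{s+2,r}$, and hence so is $K_{s+3}$.
\end{proof}

\begin{lemma}\label{subd}
Let $m\ge1$.
\begin{itemize}
\item[(i)] If $t\ge\max(5,2m+2)$, then $U_{2m+2,r}$ contains no
subdivision of $K_t$.
\item[(ii)] If $r$ is large enough, then $U_{2m+3,r}$ contains a
subdivision of $K_{2m+3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call \emph{hubs} the vertices that were created as $u$ or $v$ by an
operation $D$. All other vertices have degree at most 3. Hubs come in
pairs $u<v$, and the intervals $[u,v]$ of distinct pairs are nested or
disjoint. We claim that in $U_{2m+2,r}$:
\begin{equation}\label{sep}
\longbox{For each pair of hubs $u<v$, there is a set $Z$ of at most
$2m-2$ vertices such that each edge leaving $[u,v]$ either ends in $Z$,
or is a spine edge ending at a vertex that is not a hub.}
\end{equation}
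We prove this for $D_j(A)$ with $A=U_{2m,r}$, by induction on $m$ and
then on $j$. For the outermost pair, take $Z=\emptyset$. For a pair in a
copy of $D_{j-1}(A)$, keep the same set $Z$: the only new edges leaving
this copy are spine edges to $w$ and $w'$. A pair of $A$ exists only if
$m\ge2$. In that case, add the two outermost hubs to its set $Z$ in $A$,
which has size at most $2m-4$. This proves (\ref{sep}).

Suppose that $U_{2m+2,r}$ contains a subdivision of $K_t$. As $t\ge5$,
its branch vertices are hubs. Among the pairs containing a branch vertex,
choose one with $[u,v]$ minimal. Then $[u,v]$ contains at most two branch
vertices. By (\ref{sep}), the set $Z'$ of neighbors of $[u,v]$ outside
$[u,v]$ has at most $2m$ vertices, of which at most $2m-2$ are hubs.
Since $t>2m$, some branch vertex lies outside $[u,v]\cup Z'$. It is
joined to a branch vertex in $[u,v]$ by $t-1>2m$ internally disjoint
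paths, each with an internal vertex in $Z'$. This contradiction proves
(i).

For (ii), consider first $U_{3,r}=D(V_{1,r},B)$, with outermost hubs
$u,v$. Index the $r-1$ inserted stretches by $i$, and write
$p_i,q_i,w_i,w'_i,p'_i,q'_i$ for their vertices in the core. Let
$\bar u,\bar v$ be the outermost hubs of the first copy of $B$, and name
the vertices $\bar p_i,\bar q_i$ of this copy in the same way. Then
\[
u,\ p_2,\ q_2,\ v,\ q_1,\ w_1,\ \bar u,\ \bar p_1,\ \bar q_1,\ \bar v,\
w'_1,\ p'_1
\]
is a cycle through $u$, $v$ and $\bar u$. The spine edges $p_iq_i$ and
$\bar p_i\bar q_i$ with $i\ge3$ are disjoint from each other and from
this cycle. Call them \emph{spare}. Each of $u,v,\bar u$ is adjacent to
an end of $r-3$ spare edges.

The graph $U_{2m+3,r}$ arises from $U_{3,r}$ by $m$ operations
$A\mapsto D(A,\cdot)$. So it contains a subdivision of $U_{3,r}$, and
$2m$ further hubs, each with a neighbor inside every subdivided spare
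edge. Take these $2m$ hubs and $u,v,\bar u$ as branch vertices. The cycle
joins the last three to each other. When $r$ is large, each remaining
pair of branch vertices can be joined through a spare edge of its own.
\end{proof}

\subsection{The order of $f_\C$}

For $s\ge2$, let
\[
g_s(n)=\begin{cases}
(\log n)^{2/s}&\mbox{if $s$ is even,}\\
(\log n/\log\log n)^{2/(s-1)}&\mbox{if $s$ is odd.}
\end{cases}
\]
Note that $\psi_s(g_s(n))=\Theta(\log n)$.

\begin{theorem}\label{main}
Let $\C$ be a class that is closed under topological minors, contains all
paths, and is not the class of all graphs. Then one of the following
holds.
\begin{itemize}
\item[(i)] For some $k\ge1$, the class $\C$ contains $V_{k,r}$ for every
$r$, but not $V_{k+1,r}$ for every $r$.
\item[(ii)] For some $s\ge2$, the class $\C$ contains $U_{s,r}$ for every
$r$, but not $U_{s+1,r}$ for every $r$.
\end{itemize}
For any $k$ as in (i), $f_\C(n)=\Theta(n^{1/k})$. For any $s$ as in (ii),
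$f_\C(n)=\Theta(g_s(n))$.
\end{theorem}

\begin{proof}
The class contains all the paths $V_{1,r}$. If (i) fails, it therefore
contains every $V_{k,r}$, and in particular every $U_{2,r}$. If (ii) also
fails, it contains every $U_{s,r}$. By Lemma~\ref{subd}~(ii), it then
contains all graphs, a contradiction.

The upper bounds follow from Lemma~\ref{lean}. In case (i) we can choose
$r=O(n^{1/k})$ with $|V_{k,r}|\ge n$, and in case (ii) we can choose
$r=O(g_s(n))$ with $|U_{s,r}|\ge n$. These graphs lie in $\C$, have a
Hamiltonian path, and their induced paths have size $O(r)$.

For the lower bounds, fix a graph $H\notin\C$ of the form $V_{k+1,r}$ in
case (i), and of the form $U_{s+1,r}$ in case (ii). Let $G\in\C$ be an
$L$-short graph with a path $P$ of size $n$. The traced graph induced by
$P$ contains no subdivision of $H$, and so no copy of $H$. Taking its
vertices as blocks, we get $n<\rho(H)$. By Lemma~\ref{rho}, $n=O(L^k)$ in
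case (i) and $\log n=O(\psi_s(L))$ in case (ii). Thus $L=\Omega(n^{1/k})$
and $L=\Omega(g_s(n))$, respectively.
\end{proof}

\begin{corollary}\label{values}
\begin{itemize}
\item[(i)] If $s\ge2$ and $\C$ is the class of graphs of treewidth at
most $s$, or of graphs with no $K_{s+2}$ minor, then
$f_\C(n)=\Theta(g_s(n))$.
\item[(ii)] If $t\ge5$ and $\C$ is the class of graphs with no
subdivision of $K_t$, then
$f_\C(n)=\Theta((\log n)^{1/\lfloor t/2\rfloor})$.
\end{itemize}
\end{corollary}

\begin{proof}
Graphs of treewidth at most $s$ have no $K_{s+2}$ minor. So by
Lemma~\ref{tw}, both classes in (i) contain every $U_{s,r}$ and no
$U_{s+1,r}$. For (ii), apply Lemma~\ref{subd} with
$m=\lfloor t/2\rfloor-1$. It shows that Theorem~\ref{main}~(ii) holds
with $s=2\lfloor t/2\rfloor$.
\end{proof}

Graphs with no subdivision of $K_4$ are those of treewidth at most 2, so
they are covered by (i). Every order of growth in Theorem~\ref{main}
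occurs: $g_s(n)$ for treewidth at most $s$, and $n^{1/k}$ for pathwidth
at most $k$ \cite{HR,HIM}.

\section{Conclusion}

The order of $f_\C$ is now known for all proper classes closed under
topological minors, and its leading constant is known for surfaces. We
have not determined the leading constants in Theorem~\ref{kconn} or in
Corollary~\ref{values}. In particular, for 3-connected planar graphs the
constant of Corollary~\ref{3conn} is smaller than the constant $\frac16$
of \cite{ELM}; the gain there is in generality.

Some structural hypothesis is needed in Theorem~\ref{main}. It was
conjectured in \cite{ELM} that $f_\C$ is at least polylogarithmic for
graphs of bounded degeneracy, and Defrain and Raymond \cite{DR} disproved
this. For these graphs, $f_\C(n)$ lies between $\Omega(\log\log n)$
\cite{NO} and $O(\log\log n\cdot\log\log\log n)$ \cite{CDR}. Our methods
do not close this gap.

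\end{document}
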